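\documentclass[11pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.35cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\bbC{\mathbb{C}}
\def\bbZ{\mathbb{Z}}
\def\CC{\mathbf{C}}
\def\cO{\mathcal{O}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cS{\mathcal{S}}
\def\g{\mathfrak{g}}
\def\gl{\mathfrak{gl}}
\def\ft{\mathfrak{t}}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\Ext{\mathrm{Ext}}
\def\HH{\mathrm{HH}}
\def\RW{\mathrm{RW}}
\def\rw{\mathrm{rw}}
\def\tr{\mathrm{tr}}
\def\Tr{\mathrm{Tr}}
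\def\ev{\mathrm{ev}}
\def\eu{\mathrm{eu}}
\def\pr{\mathrm{pr}}
\def\sk{\vspace{2mm}}

\title{Rozansky-Witten invariants from universal sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent The Rozansky-Witten class of an arbitrary Jacobi diagram on a projective fine moduli space of sheaves of positive rank on a K3 or abelian surface is expressed as a signed sum over thickenings of the diagram of genus at most one. This gives a closed formula for all Rozansky-Witten invariants of hyperk\"ahler manifolds of $\mathrm{K3}^{[n]}$ type and of generalized Kummer type, in terms of the two leading coefficients of the $\gl_N$ weight system. The formula proves Sawon's conjecture that the invariants of connected diagrams depend linearly on $n$. It also shows that the weight systems of both series lie in the span of those of Lie algebras. The method is to evaluate on the universal sheaf the infinitesimal braiding obtained by contracting two Atiyah classes with the Poisson bivector.
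\end{abstract}

\tableofcontents


\section{Introduction and summary}
\label{sec:intro}
Rozansky and Witten \cite{RozanskyWitten} attached to each compact hyperk\"ahler manifold a weight system, i.e.\ a function on trivalent graphs that obeys the same relations as the one defined by a metric Lie algebra. Kapranov \cite{Kapranov} and Kontsevich \cite{Kontsevich} showed that it depends only on the holomorphic symplectic structure. The resulting invariants include all Chern numbers, and they have become a useful tool in hyperk\"ahler geometry, see e.g.\ \cite{HitchinSawon,Jiang,BeckmannSong}. They are, however, hard to evaluate, because their definition involves the curvature or the Atiyah class of the manifold.
\sk

Two infinite series of irreducible holomorphic symplectic manifolds are known: the deformations of the Hilbert schemes $S^{[n]}$ of a K3 surface and those of the generalized Kummer varieties $K_n$, both of dimension $2n$ \cite{Beauville}. On such a manifold, a connected trivalent graph $\Gamma$ with $2k\leq 2n$ vertices defines a class $\beta_\Gamma\,\bar\sigma^k\in H^{2k}(\cO)$, where $\sigma$ is the suitably normalized symplectic form. Sawon computed these invariants in small degrees and conjectured in his thesis \cite{Sawon} that, in both series, $\beta_\Gamma$ is a linear function of $n$ for every connected $\Gamma$. Nieper-Wi{\ss}kirchen \cite{Nieper} proved this for the graphs that are homologous to polynomials in closed polywheels, and he showed how to calculate their invariants. These are the graphs that can be reached through Chern classes. As far as we know, it is undecided whether every graph is of this kind, and the conjecture has remained open.
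\sk

We prove the conjecture for all graphs and determine the linear functions. Let $w_0(\Gamma)$ and $w_1(\Gamma)$ be the coefficients of $N^{k+2}$ and $N^k$ in the $\gl_N$ weight of $\Gamma$. They count with signs the thickenings of $\Gamma$ of genus $0$ and $1$. Our result is
$$
\beta_\Gamma\,=\,(-1)^{k+1}\begin{cases}
(k+1)(k+2)(n-1)\,w_0(\Gamma)-24\,w_1(\Gamma) & \text{for $\mathrm{K3}^{[n]}$ type}\quad,\\[3pt]
(k+1)(k+2)(n+1)\,w_0(\Gamma) & \text{for generalized Kummer type}\quad.
\end{cases}
$$

A related construction appears in the work of Kemp, Laugwitz and Schenkel \cite{KLS}. They obtain an infinitesimal braiding on a category of dg-modules by applying a cochain-level Atiyah class to each of two modules and contracting with a $2$-shifted Poisson bivector. For the classifying stack of a Lie algebra, this recovers the action of the Casimir tensor. The same contraction on a holomorphic symplectic manifold goes back to Kapranov \cite{Kapranov} and to Roberts and Willerton \cite{RobertsWillerton}, and it underlies the Rozansky-Witten weight system. We connect these two cases. The symplectic form on a moduli space of sheaves is transgressed from the $2$-shifted one on the classifying stack of the general linear group \cite{PTVV}, so one may expect the braiding of the universal sheaf to behave like the Casimir tensor of $\gl_N$. We show that it does, with the number $N$ replaced by a class in the Hochschild cohomology of the surface. Shifted Poisson geometry serves only as an analogy here, and all proofs take place in ordinary derived categories.
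\sk

The paper is organized as follows. Section \ref{sec:weights} fixes our conventions for weight systems and collects the known facts about Rozansky-Witten classes that we use.
\sk

Section \ref{sec:moduli} treats a moduli space $M$ of sheaves on a K3 or abelian surface. In Proposition \ref{prop:comparison} we replace the tangent Lie algebra of $M$ by the derived endomorphism algebra of the universal sheaf. In Proposition \ref{prop:cardy} we show that the Casimir tensor of this algebra factors through the diagonal of the surface. This is a version over the base $M$ of the Cardy condition, which is known for individual objects from the work of C\u{a}ld\u{a}raru and Willerton \cite{CaldararuWillerton}, see also \cite{Shklyarov,Costello}. Our main result, Theorem \ref{theo:main}, then computes the Rozansky-Witten class of every Jacobi diagram, with or without legs.
\sk

In Section \ref{sec:examples} we specialize to the two series. The formula above is Theorem \ref{theo:sawon}. It implies that, for generalized Kummer type, $\beta_\Gamma$ is non-zero exactly when $\Gamma$ is planar and bridgeless (Corollary \ref{cor:planar}). Vogel \cite{Vogel} proved that not all weight systems come from semisimple Lie superalgebras, which raises the question of whether the Rozansky-Witten ones are new, cf.\ \cite{RobertsWillerton}. Corollary \ref{cor:notnew} gives a negative answer for Hilbert schemes and generalized Kummer varieties. O'Grady's two sporadic examples are not covered by our method.
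\sk

Appendix \ref{app:ribbon} evaluates ribbon graphs in a Frobenius algebra that satisfies the Cardy condition. This is a standard calculation in open-closed topological field theory \cite{MooreSegal,LaudaPfeiffer}, and we include a short proof in the form we need.


\section{Weight systems and Atiyah classes}
\label{sec:weights}
\subsection{Jacobi diagrams and metric Lie algebras}
\label{subsec:diagrams}
We work over $\bbC$. A \textit{Jacobi diagram} is a finite graph whose vertices are univalent (\textit{legs}) or trivalent, with a cyclic order of the half-edges at each trivalent vertex. Loops and multiple edges are allowed. An edge is \textit{internal} if it does not end in a leg. The connected diagram without trivalent vertices is the \textit{strut}. A diagram without legs is \textit{closed}, and it has \textit{degree} $k$ if it has $2k$ vertices. Planar graphs are given the cyclic orders of a planar drawing. We write $\Theta$ for the graph with two vertices joined by three edges.
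\sk

Let $\CC$ be an additive $\bbC$-linear symmetric monoidal category with unit $I$. We describe morphisms in $\CC$ by multilinear formulas in variables. Any reordering of variables stands for the symmetry of $\CC$, so that Koszul signs are never displayed. An \textit{element} of an object $V$ is a morphism $I\to V$. A \textit{metric} on $V$ is a symmetric perfect pairing $\langle\,\cdot\,,\,\cdot\,\rangle:V\otimes V\to I$. Its inverse is the \textit{Casimir tensor}, an element of $V\otimes V$ that we write as $e_i\otimes e^i$. Note that $\langle e_i,e^i\rangle$ is the categorical dimension of $V$. A \textit{metric Lie algebra} is a Lie algebra $\g$ in $\CC$ with a metric for which
\begin{flalign}
f_\g(a,b,c)\,:=\,\langle [a,b],c\rangle
\end{flalign}
is totally antisymmetric.
\begin{defi}\label{def:weight}
Let $x$ be an element of a metric Lie algebra $\g$. The \textit{weight} $W_{\g,x}(\Gamma)\in\End(I)$ of a Jacobi diagram $\Gamma$ is the contraction of a copy of $f_\g$ for each trivalent vertex, a Casimir tensor for each internal edge and a copy of $x$ for each leg. A strut contributes the factor $\langle x,x\rangle$.
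\end{defi}

Weights are multiplicative under disjoint unions, and we extend them linearly to formal sums of diagrams.
\sk

We also need the oriented version of Bar-Natan's marked surface map \cite{BarNatan95}. Let $\mathcal{P}$ be the polynomial ring over $\bbC$ on the symbols $[g;m_1,\dots,m_\nu]$, where $g\geq 0$, $\nu\geq 1$ and $m_1,\dots,m_\nu\geq 0$ is an unordered list. Given a connected diagram $\Gamma$ and a subset $s$ of its trivalent vertices, let $\Gamma_s$ be the ribbon graph obtained by reversing the cyclic orders at the vertices in $s$. It thickens to a compact oriented surface, on whose boundary the legs mark points. Its \textit{symbol} $[\Gamma_s]=[g;m_1,\dots,m_\nu]$ records the genus and the numbers of marked points on the $\nu$ boundary circles. The symbol of the strut is $[0;2]$. We set
\begin{flalign}\label{eqn:Phi}
\Phi(\Gamma)\,:=\,\sum_{s}(-1)^{\vert s\vert}\,[\Gamma_s]\,\in\,\mathcal{P}
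\end{flalign}
and extend $\Phi$ multiplicatively and linearly.
\begin{ex}\label{ex:glN}
For $\g=\gl_N$ with the metric $\tau^{-1}\,\tr(ab)$, where $\tau\in\bbC^\times$, the weight $W_{\g,x}(\Gamma)$ is the value of $\Phi(\Gamma)$ at
\begin{flalign}\label{eqn:glpoint}
[g;m_1,\dots,m_\nu]~\longmapsto~\tau^{2g+\nu-2}\,\tr(x^{m_1})\cdots\tr(x^{m_\nu})\quad,
\end{flalign}
see \cite{BarNatan95} or Lemma \ref{lem:ribbon}. If $\Gamma$ is closed and connected of degree $k$, then $\nu=k+2-2g$ for each $\Gamma_s$. For $\tau=1$ the weight is therefore
\begin{flalign}\label{eqn:wg}
W_{\gl_N}(\Gamma)\,=\,\sum_{g\geq 0}w_g(\Gamma)\,N^{k+2-2g}\quad,\qquad
w_g(\Gamma)\,:=\!\!\sum_{s\,:\,\Gamma_s\text{ has genus }g}\!\!(-1)^{\vert s\vert}\quad.
\end{flalign}
For instance, $w_0(\Theta)=2$ and $w_1(\Theta)=-2$.
\end{ex}

\subsection{Rozansky-Witten classes}
\label{subsec:RW}
Let $X$ be a compact K\"ahler manifold and $D(X)$ its derived category of perfect complexes. All tensor products, duals and direct images below are derived. We put $\ft_X:=T_X[-1]$ and regard the Atiyah class of $F\in D(X)$ as a morphism $\alpha_F:\ft_X\otimes F\to F$. We use the following facts from \cite{Kapranov,RobertsWillerton}.
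\begin{itemize}
\item[(A1)] The Atiyah class of $\ft_X$ is a Lie bracket, and $\alpha_F$ makes each $F$ a module over this Lie algebra.
\item[(A2)] Atiyah classes are compatible with pullback. In particular, $\ft_{X\times Y}$ is the direct sum of the pullbacks of the Lie algebras $\ft_X$ and $\ft_Y$.
\item[(A3)] A holomorphic symplectic form $\sigma$ is an invariant symmetric perfect pairing $\ft_X\otimes\ft_X\to\cO_X[-2]$.
\end{itemize}
The following category absorbs both the shift in (A3) and the legs of diagrams. Consider the commutative algebra $\cS:=\mathrm{Sym}(\ft_X^\vee)=\bigoplus_l\Omega_X^l[l]$ in $D(X)$. Let ${}_X\CC$ have the objects of $D(X)$ and the morphisms
\begin{flalign}
{}_X\CC(F,G)\,:=\,\bigoplus_{d\in\bbZ}\Hom_{D(X)}\big(F,\cS\otimes G[2d]\big)\quad,
\end{flalign}
which are composed and tensored using the product of $\cS$. This is a symmetric monoidal category, because $\cS$ is commutative and all shifts are even. A morphism $F\to G[2d]$ in $D(X)$ defines a morphism $F\to G$ in ${}_X\CC$, which we say has \textit{degree} $2d$. The coevaluation $\cO_X\to\ft_X^\vee\otimes\ft_X$ defines a tautological element $x$ of $\ft_X$ in ${}_X\CC$.
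\begin{defi}\label{def:RW}
Let $\sigma$ be a holomorphic symplectic form on $X$, so that $\ft_X$ is a metric Lie algebra in ${}_X\CC$. The \textit{Rozansky-Witten class} of a Jacobi diagram with $r$ trivalent vertices and $l$ legs is
\begin{flalign}
\RW_X(\Gamma)\,:=\,W_{\ft_X,x}(\Gamma)\,\in\,H^r(X,\Omega^l_X)\quad.
\end{flalign}
\end{defi}

Suppose now that $X$ is an irreducible holomorphic symplectic manifold of dimension $2n$ and that $\Gamma$ is closed of degree $k\leq n$. Replacing $\sigma$ by $c\,\sigma$ multiplies $\RW_X(\Gamma)$ by $c^{-k}$. To match the numerical conventions of \cite{HitchinSawon,Sawon}, we put $\rw_X(\Gamma):=c_0^k\,\RW_X(\Gamma)$, where the universal constant $c_0\neq0$ is fixed by requiring $\int\rw(\Theta)\,\sigma=48$ on a K3 surface. Since $H^{2k}(X,\cO_X)$ is spanned by $\bar\sigma^k$, we can define numbers $\beta_\Gamma$ and, for $k=n$, the \textit{Rozansky-Witten invariants} $b_\Gamma$ by
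\begin{flalign}
\rw_X(\Gamma)\,=\,\beta_\Gamma\,\bar\sigma^k\quad,\qquad b_\Gamma\,:=\,\frac{1}{n!}\int_X\rw_X(\Gamma)\,\sigma^n\quad.
\end{flalign}
We need two further known results.
\begin{itemize}
\item[(B1)] The numbers $b_\Gamma$ are deformation invariants of $X$, see \cite{RozanskyWitten,Sawon}.
\item[(B2)] One has $\beta_\Theta>0$. Moreover, $b_{\Theta^n}=12^n(n+3)^n$ for $S^{[n]}$ and $b_{\Theta^n}=12^n(n+1)^{n+1}$ for $K_n$, see \cite{HitchinSawon,Sawon}.
\end{itemize}
We say that $X$ has \textit{$\mathrm{K3}^{[n]}$ type} or \textit{$\mathrm{Kum}_n$ type} if it is deformation equivalent to $S^{[n]}$ or to $K_n$. Whenever we speak of $\beta_\Gamma$ for these manifolds, the form $\sigma$ is scaled so that
\begin{flalign}\label{eqn:volume}
\int_X(\sigma\bar\sigma)^n\,=\,\begin{cases}n! & \text{for $\mathrm{K3}^{[n]}$ type}\quad,\\ (n+1)! & \text{for $\mathrm{Kum}_n$ type}\quad.\end{cases}
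\end{flalign}
This is the volume of the form induced by a symplectic form of unit volume on the surface, and it is the normalization in which Sawon's conjecture is stated in \cite{Nieper}. From (B1) and (B2) we obtain
\begin{flalign}\label{eqn:betaTheta}
\beta_\Theta\,=\,\begin{cases}12\,(n+3) & \text{for $\mathrm{K3}^{[n]}$ type}\quad,\\ 12\,(n+1) & \text{for $\mathrm{Kum}_n$ type}\quad.\end{cases}
\end{flalign}


\section{Moduli spaces of sheaves}
\label{sec:moduli}
\subsection{Setup and definitions}
\label{subsec:setup}
Let $M$ be a connected smooth projective variety. Let $Y$ be a smooth projective variety of even dimension $d$ with a nowhere vanishing holomorphic volume form, and write $\pr:M\times Y\to M$ for the projection. For $F,G\in D(M\times Y)$ we set
\begin{flalign}
[F,G]\,:=\,\pr_\ast(F^\vee\otimes G)\,\in\,D(M)\quad.
\end{flalign}
These objects have unital and associative compositions $\circ:[G,H]\otimes[F,G]\to[F,H]$. The trace of $F$ followed by integration over $Y$ gives morphisms
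\begin{flalign}
\tr_F\,:\,[F,F]~\longrightarrow~\pr_\ast\cO_{M\times Y}~\longrightarrow~\cO_M[-d]\quad.
\end{flalign}
The cyclicity of traces and relative Serre duality say that
\begin{flalign}\label{eqn:Serre}
\tr_F(b\circ a)\,=\,\tr_G(a\circ b)\quad,\qquad\text{for $a$ in $[F,G]$ and $b$ in $[G,F]$}\quad,
\end{flalign}
and that this pairing is perfect. In particular, $[F,F]$ is a symmetric Frobenius algebra in ${}_M\CC$, i.e.\ an algebra on which $\tr_F(ab)$ is a metric.
\sk

From now on, $S$ is a projective K3 or abelian surface with a fixed symplectic form.
\begin{defi}\label{def:family}
A \textit{universal family} is a coherent sheaf $\cE$ on $M\times S$, flat over $M$, such that for every closed point $m\in M$ the sheaf $\cE_m$ is simple of positive rank and the Kodaira-Spencer map $T_mM\to\Ext^1(\cE_m,\cE_m)$ is bijective.
\end{defi}

The universal sheaf on a projective fine moduli space of stable sheaves of positive rank is an example, see \cite{Mukai,HuybrechtsLehn}. Given a universal family, we consider the symmetric Frobenius algebra
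\begin{flalign}
\cL\,:=\,[\cE,\cE]\quad,\qquad\tr\,:=\,\tr_\cE\quad.
\end{flalign}
Its derived fiber at $m$ is $\Ext^\bullet(\cE_m,\cE_m)$. With the commutator bracket, $\cL$ is a metric Lie algebra in ${}_M\CC$.
\sk

By (A1) and (A2), the Atiyah class of $\cE$ in the direction of $M$ is a Lie algebra morphism $\pr^\ast\ft_M\to\cE^\vee\otimes\cE$. Its adjoint is a Lie algebra morphism
\begin{flalign}
\kappa\,:\,\ft_M~\longrightarrow~\cL
\end{flalign}
in $D(M)$, whose fibers are the Kodaira-Spencer maps \cite[Section 10.1]{HuybrechtsLehn}. The pairing
\begin{flalign}\label{eqn:Mukai}
\sigma(a,b)\,:=\,\tr\big(\kappa(a)\,\kappa(b)\big)
\end{flalign}
is a morphism $\ft_M\otimes\ft_M\to\cO_M[-2]$, i.e.\ a bilinear form on $T_M$. It is Mukai's symplectic form \cite{Mukai}, and we use it to define $\RW_M$.

\subsection{The infinitesimal braiding of the universal sheaf}
\label{subsec:braiding}
Contracting two copies of the Atiyah class of $\cE$ with the Poisson bivector $\sigma^{-1}$ gives the element
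\begin{flalign}
t_{\cE,\cE}\,:=\,(\kappa\otimes\kappa)(\sigma^{-1})
\end{flalign}
of $\cL\otimes\cL$. This is the analogue for $\cE$ of the infinitesimal braiding in \cite{KLS}. The proof of the next statement shows that $t_{\cE,\cE}$ agrees with the Casimir tensor of $\cL$ up to terms with a central factor, which are invisible to Jacobi diagrams.
\begin{propo}\label{prop:comparison}
For every Jacobi diagram $\Gamma$, one has $\RW_M(\Gamma)=W_{\cL,\kappa(x)}(\Gamma)$.
\end{propo}
\begin{proof}
The algebra morphism $\pr_\ast\cO_{M\times S}\to\cL$ is central, because it is the direct image of the unit of $\cE^\vee\otimes\cE$. Restricting it to the summands $H^0(S,\cO_S)$ and $H^2(S,\cO_S)$ gives a central morphism $Z:=\cO_M\oplus\cO_M[-2]\to\cL$. We claim that, together with $\kappa$, it defines an isomorphism
\begin{flalign}\label{eqn:splitting}
\ft_M\oplus Z~\stackrel{\cong}{\longrightarrow}~\cL\quad.
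\end{flalign}
This can be checked on derived fibers. In degree $0$ it holds because $\cE_m$ is simple, and in degree $1$ because the Kodaira-Spencer map is bijective. The space $\Ext^2(\cE_m,\cE_m)$ is one-dimensional by Serre duality. It is spanned by the image of $H^2(S,\cO_S)$, since composing with the trace gives multiplication by the rank of $\cE_m$. This proves the claim. Let $\rho:\cL\to\ft_M$ be the projection along $Z$.
\sk

The totally antisymmetric form $f_\cL$ vanishes when one argument lies in $Z$. On $\ft_M$ it restricts to $f_{\ft_M}$, by \eqref{eqn:Mukai} and because $\kappa$ preserves brackets. Hence
\begin{subequations}
\begin{flalign}\label{eqn:vertex}
f_\cL\,=\,f_{\ft_M}\circ(\rho\otimes\rho\otimes\rho)\quad.
\end{flalign}
For the Casimir tensor $e_i\otimes e^i$ of $\cL$, we have
\begin{flalign}\label{eqn:edge}
\rho(e_i)\otimes\rho(e^i)\,=\,\sigma^{-1}\quad.
\end{flalign}
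\end{subequations}
Indeed, both sides are morphisms $\cO_M\to\ft_M\otimes\ft_M[2]$ in $D(M)$, i.e.\ global sections of the vector bundle $T_M\otimes T_M$, so they may be compared on fibers. There \eqref{eqn:splitting} is the decomposition by degree. The Serre pairing is the orthogonal sum of $\sigma$ on $\Ext^1$ and a pairing between $\Ext^0$ and $\Ext^2$, which gives \eqref{eqn:edge}.
\sk

Now insert \eqref{eqn:vertex} at each trivalent vertex of $\Gamma$. By \eqref{eqn:edge} each internal edge then carries $\sigma^{-1}$, and each leg at a trivalent vertex carries $\rho\kappa(x)=x$. Struts have the same weight on both sides by \eqref{eqn:Mukai}.
\end{proof}

The Casimir tensor of $\gl_N$, viewed as an endomorphism of $\bbC^N\otimes(\bbC^N)^\vee$, factors through $\bbC$. We show next that the Casimir tensor of $\cL$ factors in the same way through the structure sheaf $\cO_\Delta$ of the diagonal $M\times S\subset M\times S\times S$. We apply Subsection \ref{subsec:setup} to $Y=S\times S$ and put
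\begin{flalign}
\cH\,:=\,[\cO_\Delta,\cO_\Delta]\,\cong\,\cO_M\otimes\HH^\bullet(S)\quad,\qquad\Tr\,:=\,\tr_{\cO_\Delta}\quad,
\end{flalign}
where $\HH^\bullet(S)=\Ext^\bullet_{S\times S}(\cO_S,\cO_S)$ is the Hochschild cohomology of $S$. This algebra is graded commutative, so $\cH$ is a commutative Frobenius algebra in ${}_M\CC$, with a trace of degree $-4$. Recall that $\HH^i(S)\cong\bigoplus_{p+q=i}H^q(S,\wedge^pT_S)$ as vector spaces. Thus $\HH^\bullet(S)$ is concentrated in degrees $0,\dots,4$, the spaces $\HH^0(S)$ and $\HH^4(S)$ are one-dimensional, and the Euler characteristic of $\HH^\bullet(S)$ is the number $c_2(S)$, which is $24$ or $0$.
\begin{propo}\label{prop:cardy}
For a suitable volume form on $S\times S$, there are a central unital algebra morphism $\iota:\cH\to\cL$ of degree $0$ and a morphism $j:\cL\to\cH$ of degree $2$ such that
\begin{subequations}\label{eqn:cardy}
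\begin{flalign}
\Tr\big(h\,j(a)\big)\,&=\,\tr\big(\iota(h)\,a\big)\quad,\label{eqn:cardy1}\\[3pt]
\iota\big(j(a)\big)\,&=\,e_i\,a\,e^i\quad,\label{eqn:cardy2}
\end{flalign}
\end{subequations}
for $a$ in $\cL$ and $h$ in $\cH$, where $e_i\otimes e^i$ is the Casimir tensor of $\cL$.
\end{propo}
\begin{proof}
Let $\cK:=\cE\boxtimes\cE^\vee\in D(M\times S\times S)$ be the exterior tensor product over $M$. The K\"unneth formula and transposition in the second factor give an algebra isomorphism $[\cK,\cK]\cong\cL\otimes\cL^{\mathrm{op}}$. We scale the volume form so that it identifies $\tr_\cK$ with $\tr\otimes\tr$. Since $\cK^\vee$ restricts to $\cE^\vee\otimes\cE$ on the diagonal, the projection formula gives
\begin{flalign}\label{eqn:bimodule}
[\cK,\cO_\Delta]\,\cong\,\cL\quad.
\end{flalign}
Here an endomorphism $c$ of $\cE$ corresponds to the pairing $v\otimes\varphi\mapsto\varphi(c\,v)$ on the diagonal. Hence the unit of $\cL$ corresponds to the evaluation $\ev:\cK\to\cO_\Delta$, and the right action of $[\cK,\cK]$ is
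\begin{flalign}\label{eqn:action}
c\circ(a\otimes b)\,=\,b\,c\,a\quad.
\end{flalign}
We use the identification \eqref{eqn:bimodule} throughout.
\sk

Define $\iota(h):=h\circ\ev$. The left action of $\cH$ on $[\cK,\cO_\Delta]$ commutes with the right action \eqref{eqn:action}. Applying this to $a=\ev\circ(a\otimes1)=\ev\circ(1\otimes a)$ gives
\begin{flalign}\label{eqn:central}
h\circ a\,=\,\iota(h)\,a\,=\,a\,\iota(h)\quad.
\end{flalign}
So $\iota$ is a central unital algebra morphism.
\sk

Because the pairing \eqref{eqn:Serre} is perfect, there is a unique element $\eta$ of $[\cO_\Delta,\cK]$, of degree $2$, such that
\begin{flalign}\label{eqn:eta}
\Tr(c\circ\eta)\,=\,\tr(c)\quad,\qquad\text{for $c$ in $[\cK,\cO_\Delta]\cong\cL$}\quad.
\end{flalign}
Define $j(a):=a\circ\eta$. Then \eqref{eqn:cardy1} follows from \eqref{eqn:central} and \eqref{eqn:eta}.
\sk

Finally, consider the element $\eta\circ\ev$ of $[\cK,\cK]\cong\cL\otimes\cL^{\mathrm{op}}$. Using \eqref{eqn:Serre}, \eqref{eqn:action} and \eqref{eqn:eta}, we compute
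\begin{flalign}
\tr_\cK\big(\eta\circ\ev\circ(a\otimes b)\big)\,=\,\Tr\big(\ev\circ(a\otimes b)\circ\eta\big)\,=\,\tr(b\,a)\quad.
\end{flalign}
As $\tr_\cK=\tr\otimes\tr$, this equation says that $\eta\circ\ev$ is the Casimir tensor of $\cL$. Since the latter is symmetric, \eqref{eqn:action} now gives
\begin{flalign}
\iota\big(j(a)\big)\,=\,a\circ\eta\circ\ev\,=\,a\circ(e^i\otimes e_i)\,=\,e_i\,a\,e^i\quad,
\end{flalign}
which is \eqref{eqn:cardy2}.
\end{proof}

\subsection{Evaluation of Jacobi diagrams}
\label{subsec:evaluation}
Let $h_i\otimes h^i$ be the Casimir tensor of $\cH$. We introduce the following elements of $\cH$ in ${}_M\CC$:
\begin{flalign}
\eu\,:=\,h_i\,h^i\quad,\qquad v_m\,:=\,j\big(\kappa(x)^m\big)\quad\text{for $m\geq0$}\quad.
\end{flalign}
The element $\eu$ is a constant in $\HH^4(S)$, and $\Tr(\eu)=\dim(\cH)=c_2(S)$. The element $v_m$ lies in $\bigoplus_iH^{m+2-i}(M,\Omega^m_M)\otimes\HH^i(S)$. It takes the place of the power sum $\tr(x^m)$ in \eqref{eqn:glpoint}, so that $v_0$ takes the place of $N$.
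\begin{theo}\label{theo:main}
Let $\cE$ be a universal family on $M\times S$. For every Jacobi diagram $\Gamma$, the class $\RW_M(\Gamma)$ is the value of the polynomial $\Phi(\Gamma)$ from \eqref{eqn:Phi} at
\begin{flalign}\label{eqn:main}
[g;m_1,\dots,m_\nu]~\longmapsto~\Tr\big(\eu^g\,v_{m_1}\cdots v_{m_\nu}\big)\quad.
\end{flalign}
The right-hand side vanishes for $g\geq2$. If $S$ is abelian, it also vanishes for $g=1$.
\end{theo}
\begin{proof}
By Proposition \ref{prop:comparison}, the class $\RW_M(\Gamma)$ is the weight of $\Gamma$ for the commutator Lie algebra of $\cL$ and the element $\kappa(x)$. By Proposition \ref{prop:cardy}, Lemma \ref{lem:ribbon} applies to the pair $(\cL,\cH)$, and it gives \eqref{eqn:main}. We have $\eu^2=0$ for degree reasons. If $S$ is abelian, then $\Tr(\eu)=0$, and hence $\eu=0$ because $\Tr$ is injective on $\HH^4(S)$.
\end{proof}

For closed diagrams only $v_0$ occurs, and its powers are easy to compute.
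\begin{cor}\label{cor:closed}
Let $X\subseteq M$ be a connected smooth closed subvariety with $H^1(X,\cO_X)=0$. There is a class $\lambda\in H^2(X,\cO_X)$ such that, for every closed connected diagram $\Gamma$ of degree $k$,
\begin{flalign}\label{eqn:closed}
\RW_M(\Gamma)\vert_X\,=\,\bigg(\binom{k+2}{2}\,(2-\dim M)\,w_0(\Gamma)+c_2(S)\,w_1(\Gamma)\bigg)\,\lambda^k\quad.
\end{flalign}
\end{cor}
\begin{proof}
The element $v_0$ lies in $\bigoplus_iH^{2-i}(M,\cO_M)\otimes\HH^i(S)$. Its component with $i=1$ vanishes on $X$, so
\begin{flalign}
v_0\vert_X\,=\,\lambda\otimes1+1\otimes u\quad,\qquad\lambda\in H^2(X,\cO_X)~,~~u\in\HH^2(S)\quad.
\end{flalign}
Since $\Tr$ sees only $\HH^4(S)$, we obtain
\begin{flalign}
\Tr(v_0^\nu)\vert_X\,=\,\binom{\nu}{2}\,\Tr(u^2)\,\lambda^{\nu-2}\quad,\qquad\Tr(\eu\,v_0^\nu)\vert_X\,=\,c_2(S)\,\lambda^\nu\quad.
\end{flalign}
The first identity for $\nu=2$, together with \eqref{eqn:cardy} and \eqref{eqn:splitting}, gives
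\begin{flalign}
\Tr(u^2)\,=\,\Tr\big(j(1)\,j(1)\big)\,=\,\tr(e_i\,e^i)\,=\,\dim(\cL)\,=\,2-\dim M\quad.
\end{flalign}
The thickenings of $\Gamma$ have $\nu=k+2$ boundary circles in genus $0$ and $\nu=k$ in genus $1$. The claim now follows from Theorem \ref{theo:main} and the definition \eqref{eqn:wg} of $w_g$.
\end{proof}


\section{Examples and applications}
\label{sec:examples}
\subsection{Hilbert schemes and generalized Kummer varieties}
\label{subsec:series}
Both series are obtained from moduli spaces of torsion-free sheaves of rank one, see e.g.\ \cite{HuybrechtsLehn}.
\begin{itemize}
\item[(i)] If $S$ is a K3 surface, then the universal ideal sheaf is a universal family over $M=S^{[n]}$. We take $X=M$. Here $2-\dim M=-2(n-1)$ and $c_2(S)=24$.
\item[(ii)] If $S$ is abelian, with dual $\widehat{S}$, then the tensor product of the universal ideal sheaf and the Poincar\'e bundle is a universal family over $M=S^{[n+1]}\times\widehat{S}$. We take $X=K_n\times\{0\}$, where $K_n$ is the fiber over $0$ of the summation map $S^{[n+1]}\to S$. Here $2-\dim M=-2(n+1)$ and $c_2(S)=0$.
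\end{itemize}
In both cases $X$ is an irreducible holomorphic symplectic manifold \cite{Beauville}, so $H^1(X,\cO_X)$ and $H^0(X,\Omega^1_X)$ vanish.
\begin{lem}\label{lem:restriction}
In both cases, Mukai's form restricts to a symplectic form on $X$, and $\RW_X(\Gamma)=\RW_M(\Gamma)\vert_X$ for every Jacobi diagram $\Gamma$.
\end{lem}
\begin{proof}
Only case (ii) needs an argument. Put $B:=S\times\widehat{S}$. Translating subschemes defines an \'etale map $X\times B\to M$ which extends the inclusion of $X$. Since $X$ has no holomorphic $1$-forms, the pullback of $\sigma$ is the sum of a $2$-form on $X$ and a $2$-form on $B$, and both must be non-degenerate. By (A2), the pullback of $\ft_M$ is then the orthogonal direct sum of the metric Lie algebras $\ft_X$ and $\ft_B$. For connected $\Gamma$, the pullback of $\RW_M(\Gamma)$ is therefore $\RW_X(\Gamma)+\RW_B(\Gamma)$. The second summand restricts to zero on $X\times\{0\}$, because it is pulled back from a class of positive degree on $B$. The general case follows by multiplicativity.
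\end{proof}

\begin{theo}\label{theo:sawon}
Let $\Gamma$ be a closed connected Jacobi diagram of degree $k$, and let $n\geq k$. With the normalization \eqref{eqn:volume}, every manifold of $\mathrm{K3}^{[n]}$ type satisfies
\begin{subequations}\label{eqn:beta}
\begin{flalign}
\beta_\Gamma\,=\,(-1)^{k+1}\Big((k+1)(k+2)(n-1)\,w_0(\Gamma)-24\,w_1(\Gamma)\Big)\quad,
\end{flalign}
and every manifold of $\mathrm{Kum}_n$ type satisfies
\begin{flalign}
\beta_\Gamma\,=\,(-1)^{k+1}\,(k+1)(k+2)(n+1)\,w_0(\Gamma)\quad.
\end{flalign}
\end{subequations}
In particular, Sawon's conjecture holds: in both series, $\beta_\Gamma$ is a polynomial in $n$ of degree at most one.
\end{theo}
\begin{rem}\label{rem:numbers}
This determines all Rozansky-Witten invariants of the two series. If a closed diagram $\Gamma$ of degree $n$ has the connected components $\Gamma_1,\dots,\Gamma_p$, then $b_\Gamma$ equals $\beta_{\Gamma_1}\cdots\beta_{\Gamma_p}$ for $\mathrm{K3}^{[n]}$ type and $(n+1)\,\beta_{\Gamma_1}\cdots\beta_{\Gamma_p}$ for $\mathrm{Kum}_n$ type.
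\end{rem}
\begin{proof}[Proof of Theorem \ref{theo:sawon}]
The product $\beta_\Gamma\,\beta_\Theta^{n-k}$ is a fixed multiple of $b_{\Gamma\sqcup\Theta^{n-k}}$. By (B1) and \eqref{eqn:betaTheta}, the number $\beta_\Gamma$ is thus a deformation invariant, and we may assume that $X$ is as in (i) or (ii). Let $P_\Gamma$ denote the right-hand side of \eqref{eqn:beta} for the series in question. The bracket in \eqref{eqn:closed} equals $(-1)^kP_\Gamma$, so Corollary \ref{cor:closed} and Lemma \ref{lem:restriction} give
\begin{flalign}
\RW_X(\Gamma)\,=\,P_\Gamma\,(-\lambda)^k
\end{flalign}
for the restriction of Mukai's form. The normalized form $\sigma$ is a multiple of this form, and $\lambda$ is a multiple of $\bar\sigma$. Passing to $\sigma$ and to $\rw_X$ changes classes of degree $k$ by the $k$-th power of a constant. Hence there is a number $\mu\in\bbC$, independent of $\Gamma$, such that $\beta_\Gamma=\mu^k\,P_\Gamma$.
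\sk

It remains to evaluate at $\Gamma=\Theta$. From $w_0(\Theta)=2$ and $w_1(\Theta)=-2$ we get $P_\Theta=12(n-1)+48=12(n+3)$ in the first series and $P_\Theta=12(n+1)$ in the second. Comparison with \eqref{eqn:betaTheta} shows that $\mu=1$.
\end{proof}

\begin{ex}\label{ex:values}
Let $\Theta_k$ be the necklace obtained from a cycle of length $2k$ by doubling every second edge. Its $\gl_N$ weight is $(2N)^k(N^2-1)$. The weight of the cube is $2N^6+22N^4-24N^2$. Theorem \ref{theo:sawon} gives the following values of $\beta_\Gamma$.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c|c}
$\Gamma$ & $\mathrm{K3}^{[n]}$ type & $\mathrm{Kum}_n$ type\\\hline
$\Theta_2$ & $-48\,(n+1)$ & $-48\,(n+1)$\\
$\Theta_k$ & $-(-2)^k\big((k+1)(k+2)(n-1)+24\big)$ & $-(-2)^k\,(k+1)(k+2)(n+1)$\\
cube & $588-60\,n$ & $-60\,(n+1)$
\end{tabular}
\end{center}
The only numerical input of our proof was the invariant of $\Theta$, so the first row provides an independent check. For $n=2$ it gives $(b_{\Theta^2},b_{\Theta_2})=(3600,-144)$ for $S^{[2]}$ and $(3888,-432)$ for $K_2$. The polywheel relation $4\int c_2^2=b_{\Theta^2}+2\,b_{\Theta_2}$ from \cite{Sawon} then returns the known Chern numbers $\int c_2^2=828$ and $756$.
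\end{ex}

\begin{cor}\label{cor:planar}
Let $\Gamma$ be closed and connected of degree $k\leq n$. On a manifold of $\mathrm{Kum}_n$ type, $\beta_\Gamma\neq0$ if and only if $\Gamma$ is planar and bridgeless. On a manifold of $\mathrm{K3}^{[n]}$ type, $\beta_\Gamma$ is independent of $n$ if $\Gamma$ is not planar, and it vanishes if $\Gamma$ embeds in neither the sphere nor the torus.
\end{cor}
\begin{proof}
If $\Gamma$ has no thickening of genus $g$, then $w_g(\Gamma)=0$. By \cite{BarNatan97}, one has $w_0(\Gamma)=0$ if $\Gamma$ has a bridge, and otherwise $\vert w_0(\Gamma)\vert$ is the number of embeddings of $\Gamma$ in the oriented sphere. Now apply Theorem \ref{theo:sawon}.
\end{proof}

\subsection{Comparison with Lie algebras}
\label{subsec:Lie}
We say that a metric Lie algebra over $\bbC$ is \textit{of general linear type} if it is an orthogonal direct sum of finitely many Lie algebras as in Example \ref{ex:glN}.
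\begin{cor}\label{cor:notnew}
Let $X$ be the base of a universal family, or the generalized Kummer variety of an abelian surface, and let $D$ be a linear combination of Jacobi diagrams.
\begin{itemize}
\item[(a)] If $W_{\g,y}(D)=0$ for all $\g$ of general linear type and all $y\in\g$, then $\RW_X(D)=0$.
\item[(b)] If each diagram in $D$ has an odd number of legs, then $\RW_X(D)=0$.
\end{itemize}
\end{cor}
\begin{proof}
By Theorem \ref{theo:main} and Lemma \ref{lem:restriction}, it suffices to show that $\Phi(D)=0$.
\sk

For (a), let $\Sigma$ be the finite set of symbols that occur in the polynomial $\Phi(D)$. Each triple $(N,\tau,y)$ defines a point of $\bbC^\Sigma$ by \eqref{eqn:glpoint}. These points span $\bbC^\Sigma$. Indeed, the functions $N,\tr(y),\tr(y^2),\dots$ satisfy no polynomial relation valid for all $N$, and for given $m_1,\dots,m_\nu$ the power of $\tau$ determines $g$. Weights of connected diagrams are additive under orthogonal direct sums, so the weight of $D$ for such a sum is the value of $\Phi(D)$ at the sum of the corresponding points. Thus $\Phi(D)$ vanishes on all combinations of a spanning set with positive integer coefficients. These are Zariski dense, and hence $\Phi(D)=0$.
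\sk

For (b), note that each diagram has a component $\Gamma$ with an odd number of legs, and therefore with an odd number of trivalent vertices. Replacing $s$ by its complement in \eqref{eqn:Phi} reverses the orientation of the surface. This preserves the symbol and changes the sign, so $\Phi(\Gamma)=0$.
\end{proof}

\begin{rem}
In each degree, diagrams span a finite-dimensional space. Part (a) therefore says that every scalar component of $\RW_X$ is, degree by degree, a linear combination of Lie algebra weight systems. The same conclusion holds for the weight systems for knots that \cite{RobertsWillerton} associates with a complex $F$ on $X$. To see this, recall from \cite{BarNatan95} that symmetrization identifies Jacobi diagrams with legs and diagrams on a circle, modulo the usual relations. The weight of the symmetrization of a diagram $\Gamma$ with $l$ legs is the contraction of $\RW_X(\Gamma)$ with the trace of $\alpha_F^l$ by $l$ copies of $\sigma^{-1}$, so it depends on $\Gamma$ only through $\RW_X(\Gamma)$. By part (b), these weight systems are also unchanged when the orientation of the circle is reversed.
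\end{rem}


\appendix

\section{Ribbon graphs and the Cardy condition}
\label{app:ribbon}
Let $\CC$ be as in Subsection \ref{subsec:diagrams}. Suppose that we are given in $\CC$ a symmetric Frobenius algebra $(\cL,\tr)$, a commutative Frobenius algebra $(\cH,\Tr)$, a central unital algebra morphism $\iota:\cH\to\cL$ and a morphism $j:\cL\to\cH$ which satisfy \eqref{eqn:cardy}. Such data are called a knowledgeable Frobenius algebra in \cite{LaudaPfeiffer}. As before, we denote the two Casimir tensors by $e_i\otimes e^i$ and $h_i\otimes h^i$, and we put $\eu=h_i\,h^i$.
\begin{lem}\label{lem:ribbon}
Regard $\cL$ as a metric Lie algebra with the commutator bracket, and let $y$ be an element of $\cL$. For every Jacobi diagram $\Gamma$, the weight $W_{\cL,y}(\Gamma)$ is the value of $\Phi(\Gamma)$ at
\begin{flalign}
[g;m_1,\dots,m_\nu]~\longmapsto~\Tr\big(\eu^g\,j(y^{m_1})\cdots j(y^{m_\nu})\big)\quad.
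\end{flalign}
\end{lem}
\begin{proof}
By multiplicativity we may assume that $\Gamma$ is connected. Consider more generally a connected ribbon graph $G$ with vertices of arbitrary valence, to which legs are attached. Let $Z(G)$ be the contraction of the cyclic tensors $\tr(a_1\cdots a_p)$ at the vertices, the Casimir tensor on each internal edge and $y$ on each leg. Since $f_\cL(a,b,c)=\tr(abc)-\tr(bac)$, we have
\begin{flalign}
W_{\cL,y}(\Gamma)\,=\,\sum_s(-1)^{\vert s\vert}\,Z(\Gamma_s)\quad,
\end{flalign}
where the strut is read as a single vertex with two legs.
\sk

For $h$ in $\cH$, define $Z(G;h)$ by inserting a factor $\iota(h)$ into one of the traces. The position of this factor is irrelevant, because it is central and can be moved along edges by the identity $a\,e_i\otimes e^i=e_i\otimes e^i\,a$. We show by induction on the number of internal edges that
\begin{flalign}\label{eqn:induction}
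Z(G;h)\,=\,\Tr\big(h\,\eu^g\,j(y^{m_1})\cdots j(y^{m_\nu})\big)\quad,
\end{flalign}
where $[g;m_1,\dots,m_\nu]$ is the symbol of $G$. The lemma is the case $h=1$.
\sk

If there is no internal edge, then $G$ is a single vertex with $m$ legs, and \eqref{eqn:induction} is \eqref{eqn:cardy1} for $a=y^m$. If some internal edge is not a loop, the identity
\begin{flalign}
\tr(a\,e_i)\,\tr(e^i\,b)\,=\,\tr(a\,b)
\end{flalign}
allows us to contract it. This changes neither $Z(G;h)$ nor the symbol.
\sk

Otherwise $G$ has a loop. The trace at its vertex has the form $\tr(e_i\,a\,e^i\,b)$, where $a$ and $b$ are the possibly empty products of the variables on the two sides of the loop. By \eqref{eqn:cardy},
\begin{flalign}
\tr(e_i\,a\,e^i\,b)\,=\,\Tr\big(j(a)\,j(b)\big)\,=\,\tr\big(\iota(h_i)\,a\big)\,\tr\big(\iota(h^i)\,b\big)\quad.
\end{flalign}
Let $G^\prime$ be the ribbon graph obtained by deleting the loop and splitting the vertex into two vertices, which carry $a$ and $b$. Its thickening arises from that of $G$ by cutting along the core of the loop and capping off with two discs. So the boundary circles and their marked points are unchanged.
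\sk

If $G^\prime$ is connected, it has genus $g-1$, and $Z(G;h)=Z(G^\prime;h\,\eu)$. Then \eqref{eqn:induction} follows by induction. If $G^\prime$ has two components $G_1$ and $G_2$, their genera add up to $g$, and
\begin{flalign}
Z(G;h)\,=\,Z(G_1;h\,h_i)\,Z(G_2;h^i)\quad.
\end{flalign}
In this case \eqref{eqn:induction} follows by induction from the identity $\Tr(h^\prime\,h_i)\,\Tr(h^i\,h^{\prime\prime})=\Tr(h^\prime\,h^{\prime\prime})$ and the commutativity of $\cH$.
\end{proof}


\end{document}
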